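\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\CP{\mathbb{CP}}
\newcommand\mC{\mathcal{C}}
\newcommand\rad{\operatorname{rad}}
\newcommand\supp{\operatorname{supp}}

\title[RFR$p$ graph manifold groups]{Residually finite rationally $p$ graph manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the graph manifolds with nonempty boundary whose fundamental groups are residually finite rationally $p$ (RFR$p$) for every prime $p$. The pieces must be products, and the only further obstruction is a linear condition on the JSJ graph. For each prime $p$, we also determine which affine plane curves, with arbitrary singularities and arbitrary behavior at infinity, have boundary manifolds with RFR$p$ fundamental group. These results replace sufficient conditions of Koberda and Suciu by necessary and sufficient ones. For closed graph manifolds built from products of positive genus, we show that the RFR$p$ property is equivalent to nonpositive curvature. We also establish it for the boundary manifolds of all line arrangements in $\CP^2$.
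\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we ask which graph manifolds have a \emph{residually finite rationally $p$} fundamental group, without passing to a finite cover. Koberda and Suciu \cite{KS} proved this property, for all primes $p$, for a class of graph manifolds with boundary modeled on line arrangements. We find all the graph manifolds with boundary for which their conclusion holds, and we apply the result to plane curves.

\subsection{The RFR$p$ property}
Let $G$ be a finitely generated group and $p$ a prime. Put $G_1=G$, and let $G_{i+1}$ consist of those elements of $G_i$ which every homomorphism $G_i\to\Z$ sends into $p\Z$. These subgroups form a basis at the identity for the \emph{RFR$p$ topology}. The group $G$ is \emph{RFR$p$} if its \emph{radical} $\rad_p(G)=\bigcap_i G_i$ is trivial. Such a group is residually $p$, and it is RFRS in the sense of Agol \cite{Agol}.

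\subsection{Graph manifolds with boundary}
By a \emph{graph manifold} we mean a compact, connected, oriented, irreducible $3$-manifold $M$ whose JSJ pieces are Seifert fibered. A \emph{product decomposition} of $M$ is a finite family of disjoint tori cutting $M$ into pieces $M_v=\Sigma_v\times S^1$, where each $\Sigma_v$ is a compact oriented surface with nonempty boundary and negative Euler characteristic. We orient the pieces compatibly with $M$.

Let $\Gamma$ be the dual graph, with vertex set $V$. Loops and multiple edges are allowed. An oriented edge $e$ has an origin $e^-$, a terminus $e^+$, a reverse $\bar e$, and a torus $T_e$. Let $f_v$ be the fiber of $M_v$, and let $c_e$ be the oriented boundary circle of $\Sigma_{e^-}$ corresponding to $e$. The fibers on the two sides of $T_e$ are related by
\begin{equation}\label{eq:glue}
f_{e^+}=a_ef_{e^-}+b_ec_e \quad\text{in } H_1(T_e,\Z),
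\end{equation}
where $b_e=b_{\bar e}$. We call $M$ \emph{plain} if it has a product decomposition with all $b_e\ne0$. This is then its JSJ decomposition, and we define a symmetric matrix $A$, acting on functions $F$ on $V$, by
\[
(AF)(v)=\sum_{e^-=v}\frac{F(e^+)}{b_e}-k_vF(v),\qquad k_v=\sum_{e^-=v}\frac{a_e}{b_e}.
\]

Let $B\subset V$ be the set of vertices whose pieces meet $\partial M$, and call the other vertices \emph{interior}. Let $W$ be the set of interior vertices $v$ for which $\Sigma_v$ is planar. A \emph{null tree} is a set $C\subset W$ which induces a tree in $\Gamma$, and which is the support of a vector $u_C\in\Q^V$ such that $Au_C$ vanishes on $C$. Finally, a nonempty set $Y\subset V$ is \emph{pinned} if the vectors $Au_C$ span $\Q^Y$, where $C$ ranges over the null trees which are components of $\Gamma\setminus Y$. Whether a pinned set exists is a finite problem in linear algebra.

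\begin{thm}\label{t:main}
Let $M$ be a graph manifold with nonempty boundary, other than $D^2\times S^1$ and $T^2\times I$. The following are equivalent:
\begin{enumerate}
\item $\pi_1(M)$ is RFR$p$ for every prime $p$.
\item $\pi_1(M)$ is residually $p$ for infinitely many primes $p$.
\item $M$ is plain and has no pinned set.
\end{enumerate}
\end{thm}

For instance, a plain manifold with boundary satisfies these conditions, whatever its gluing maps, if its interior pieces have positive genus. Under a homological hypothesis, we can also allow exceptional fibers and treat one prime at a time.

\begin{thm}\label{t:one}
Let $M$ be a compact, connected, oriented $3$-manifold with nonempty boundary, cut by finitely many tori into Seifert manifolds, none of which is a solid torus. Suppose that some class in $H^1(M,\Z)$ is nonzero on the regular fiber of every piece. For each prime $p$, the following are equivalent:
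\begin{enumerate}
\item $\pi_1(M)$ is RFR$p$.
\item $\pi_1(M)$ is residually $p$.
\item The order of every exceptional fiber is a power of $p$.
\end{enumerate}
\end{thm}

The closest earlier result is \cite[Theorem 1.5]{KS}. There the pieces are products, the gluings are flips, and the graph is bipartite. Every piece of one color must meet $\partial M$, and every piece of the other color must have nonzero Euler number. These manifolds satisfy the hypothesis of Theorem~\ref{t:one} and have no exceptional fibers. More recently, Wu and Ye \cite{WY} proved that pure braid groups are RFR$p$, by an argument which covers mapping tori of homeomorphisms of planar surfaces fixing the boundary pointwise. The results of Aschenbrenner--Friedl \cite{AF}, Liu \cite{Liu} and Przytycki--Wise \cite{PW} apply to all graph manifolds with boundary, but give information only about a subgroup of finite index.

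\subsection{Closed graph manifolds}
Liu \cite[Theorem 1.1]{Liu} showed that an aspherical graph manifold has a virtually RFRS group if and only if it admits a nonpositively curved metric. For plain manifolds without planar pieces, no cover is needed.

\begin{thm}\label{t:closed}
Let $M$ be a closed, plain graph manifold in which every $\Sigma_v$ has positive genus, and let $p$ be a prime. Then $\pi_1(M)$ is RFR$p$ if and only if $M$ admits a nonpositively curved metric.
\end{thm}

We do not classify the closed manifolds with planar pieces. Example~\ref{ex:closed} shows that they are subject to a further, arithmetic obstruction.

\subsection{A combination theorem}
The combination theorem of Koberda and Suciu \cite[Theorem 1.3]{KS} assumes that the RFR$p$ topology of a graph of groups induces that of each vertex group. Our main tool derives this assumption from a condition on first cohomology.

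\begin{thm}\label{t:comb}
Let $X$ be a finite connected complex, obtained from a possibly disconnected complex $N$ by attaching a cylinder $Z\times[0,1]$ along its ends, where $Z$ is connected and $\pi_1(Z)$ is abelian. Let $\chi\colon\pi_1(X)\to\C^*$ be a character which is trivial on $\pi_1(Z)$ and has open kernel in the RFR$p$ topology. Suppose that restriction to the two ends,
\[
H^1(N,\C_\chi)\longrightarrow H^1(Z,\C)\oplus H^1(Z,\C),
\]
is surjective. Then, for each component $N_0$ of $N$, the RFR$p$ topology of $\pi_1(X)$ pulls back to that of $\pi_1(N_0)$.
\end{thm}

\subsection{Plane algebraic curves}
Let $\mC\subset\C^2$ be a connected, reduced algebraic curve. Its \emph{boundary manifold} $M_\mC$ is the part of the boundary of a regular neighborhood of $\mC$ lying in a large ball. The exterior of the link of a singular point is a graph manifold \cite{EN}. We call the orders of the exceptional fibers of its JSJ pieces the \emph{exceptional orders} of the singularity.

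\begin{thm}\label{t:affine}
Let $\mC\subset\C^2$ be a connected, reduced algebraic curve, and let $p$ be a prime. Then $\pi_1(M_\mC)$ is RFR$p$ if and only if every exceptional order of every singularity of $\mC$ is a power of $p$.
\end{thm}

Ordinary multiple points have no exceptional orders. Thus \cite[Theorem 1.7]{KS} remains true without its assumptions that the components are smooth and transverse to the line at infinity. The singularity $xy(y^2-x^3)=0$ also imposes no condition. On the other hand, $y^2=x^{2k}$ requires $k$ to be a power of $p$, the singularity $y(y^2-x^3)=0$ requires $p=3$, and an ordinary cusp rules out every prime.

Koberda and Suciu observed that their theorem fails for some projective curves, such as a conic with a transverse line. We show that such a failure requires a point common to all the components.

\begin{thm}\label{t:proj}
Let $\mC\subset\CP^2$ be a union of smooth curves meeting pairwise transversely, with no point lying on all of them. Let $M_\mC$ be the boundary of a regular neighborhood of $\mC$. Then $\pi_1(M_\mC)$ is RFR$p$ for every prime $p$. The same conclusion holds for every line arrangement in $\CP^2$.
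\end{thm}

\section{The RFR$p$ topology}

Fix a prime $p$. A subgroup of $G$ is \emph{open} if it contains some $G_i$. A connected cover of a finite complex is \emph{admissible} if it corresponds to an open subgroup. We will use the following facts.

\begin{enumerate}
\item[(F1)] A homomorphism $H\to G$ sends $H_i$ into $G_i$, by induction on $i$. It is therefore continuous, and sends $\rad_p(H)$ into $\rad_p(G)$. In particular, finitely generated subgroups of RFR$p$ groups are RFR$p$.

\item[(F2)] If $G_i\le H\le G$, then $G_{i+j-1}\le H_j\le G_j$. Thus open subgroups carry the induced topology and have the same radical as $G$. The kernel of any composite $G\to\Z\to\Z/p^k$ is open. It follows that $\rad_p(G)$ is killed by every homomorphism from an open subgroup to $\C$.

\item[(F3)] A finite free product $\Pi$ of finitely generated free groups and closed orientable surface groups is RFR$p$ \cite[Proposition 1.1 and Theorem 4.3]{KS}. Its finite index subgroups have the same form, and so have torsion-free abelianization. Hence $\Pi_{i+1}=[\Pi_i,\Pi_i]\Pi_i^p$, and every normal subgroup of $p$-power index is open.
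\end{enumerate}

\begin{lem}\label{l:abelian}
Let $T\le G$ be free abelian of finite rank. Then $T\cap\rad_p(G)=1$ if and only if $T\cap G'\to H_1(G',\Q)$ is injective for some open subgroup $G'$. In this case, for each $k$ we have $T\cap G_i\le p^kT$ for all large $i$.
\end{lem}

\begin{proof}
Sufficiency follows from (F2). Conversely, the kernels of the maps
\[
T\otimes\Q=(T\cap G_i)\otimes\Q\to H_1(G_i,\Q)
\]
decrease with $i$. If none of them is zero, then some $1\ne g\in T$ lies in all of them, and by induction $g\in G_i$ for every $i$.

For the last claim, choose $j$ so that $T\cap G_j$ embeds in the lattice $L=H_1(G_j,\Z)/\text{torsion}$. The group $G_{j+n}$ maps into $p^nL$, and $(T\cap G_j)\cap p^nL\le p^k(T\cap G_j)$ for large $n$.
\end{proof}

\section{A combination theorem for the RFR$p$ topology}

We regard $H^1(N,\C_\chi)$ as the space of classes $\psi$, on the preimage of $N$ in the cyclic cover defined by $\chi$, such that $g^*\psi=\chi(g)\psi$ for all deck transformations $g$.

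\begin{proof}[Proof of Theorem \ref{t:comb}]
Put $G=\pi_1(X)$ and $H=\pi_1(N_0)$. Let $X'\to X$ be the cover corresponding to some $G_i\le\ker\chi$. Let $P$ be its deck group, and let $N'$ be the preimage of $N$. We first show that every $\phi\in H^1(N',\C)$ extends over a further cover.

Fix a component $Z'$ of the preimage of $Z$. Since $\pi_1(Z)$ is abelian, the covering map identifies $H^1(kZ',\C)$ with $E=H^1(Z,\C)$ for each $k\in P$. For a class $\theta$ on $N'$, let $\theta[k]\in E\oplus E$ be its pair of restrictions to the ends of $kZ'\times[0,1]$. Then $(g^*\theta)[k]=\theta[gk]$. By hypothesis, for all $\alpha,\beta\in E$ there is a class $\psi_{\alpha,\beta}$ on $N'$ such that $\psi_{\alpha,\beta}[k]=\chi(k)(\alpha,\beta)$ for all $k$.

Write $\phi[g]=\chi(g)(\alpha_g,\beta_g)$. Take copies of $N'$ indexed by $(g,j)\in P\times\{0,\dots,p-1\}$, carrying the classes
\[
\theta_{g,0}=\chi(g)^{-1}g^*\phi,\qquad
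\theta_{g,1}=\psi_{\beta_g,\alpha_g},\qquad
\theta_{g,j}=\psi_{\alpha_g,\alpha_g}\quad(j\ge2).
\]
Note that $\theta_{g,0}[k]=\chi(k)(\alpha_{gk},\beta_{gk})$. Define permutations of the index set by
\[
\sigma_k(g,j)=
\begin{cases}
(gk,1)& \text{if } j=0,\\
(g,j+1)& \text{if } 0<j<p-1,\\
(gk^{-1},0)& \text{if } j=p-1.
\end{cases}
\]
In each of the three cases, the second entry of $\theta_s[k]$ equals the first entry of $\theta_{\sigma_k(s)}[k]$, where $s=(g,j)$.

Write each cylinder of $X'$ as $kZ'\times[0,1]$ for one choice of $k$. For every $s$, attach a copy of this cylinder with its end $0$ on the copy $s$ of $N'$ and its end $1$ on the copy $\sigma_k(s)$. We obtain a cover $X''\to X'$, over which the classes $\theta_s$ extend by Mayer--Vietoris. This cover is pulled back from the dual graph of $X'$, and its monodromy lies in the $p$-group $P\wr\Z/p$. By (F1)--(F3), its components are admissible. The copy $(1,0)$ carries the class $\phi$.

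Now let $H'\le H$ be the preimage of $G_i$, and suppose that $H'\le H_j$. Given $\phi\colon H_j\to\Z$, we have found an open subgroup $G''\le G_i$ containing the image of $H'$, and a homomorphism $\tilde\phi\colon G''\to\C$ extending $\phi|_{H'}$. After composing with a $\Q$-linear retraction $\C\to\Q$, we may assume that $\tilde\phi$ is rational. Then $\tilde\phi^{-1}(p\Z_{(p)})$ is open, and $\phi$ sends its preimage in $H$ into $p\Z$. Letting $\phi$ run over a basis, we obtain an open subgroup of $G$ whose preimage lies in $H_{j+1}$. The theorem follows by induction on $j$, together with (F1).
\end{proof}

\section{Graph manifolds and their admissible covers}

In this section $M$ has a product decomposition with at least one torus. Killing the groups $\pi_1(T_e)$ kills all the fibers. The resulting quotient of $\pi_1(M)$ is the free product of $\pi_1(\Gamma)$ with the groups of the surfaces obtained by capping the circles $c_e$, so it has the form considered in (F3). In particular, a connected cover is admissible if it is trivial over every $T_e$ and its monodromy group is a finite $p$-group. Every finite cover of $M$ inherits a product decomposition.

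\subsection{Visible tori}
Call $T_e$ \emph{visible} if $\pi_1(T_e)$ meets $\rad_p(\pi_1(M))$ trivially. The following argument adapts Hempel's proof of residual finiteness \cite{Hempel}.

\begin{prop}\label{p:visible}
If every $T_e$ is visible, then $\pi_1(M)$ is RFR$p$.
\end{prop}

\begin{proof}
Write $G$, $G_v$ and $G_e$ for the groups of $M$, $M_v$ and $T_e$. Let $N_i$ be the normal closure in $G$ of all the groups $G_e\cap G_i$. By the preceding remarks $G_i/N_i$ is RFR$p$, so $\rad_p(G)\le N_i$.

Let $N_{v,i}$ be the normal closure in $G_v$ of the groups $G_e\cap G_i$ with $e^-=v$. Then $G/N_i$ is the fundamental group of a graph of groups with vertex groups $G_v/N_{v,i}$ and edge groups $G_e/(G_e\cap G_i)$. The edge maps are injective, since $N_{v,i}\le G_i$.

Suppose that $e^-=v$ and $g\in G_v\setminus G_e$. The image of $g$ in the free group $\pi_1(\Sigma_v)$ does not commute with $c_e$, and this remains true in some finite $p$-quotient. By Lemma~\ref{l:abelian}, that quotient kills $N_{v,i}$ for large $i$. Hence $g\notin G_eN_{v,i}$ for large $i$. Also, a nontrivial element of $G_e$ lies outside $G_i$ for large $i$. Thus each nontrivial reduced word remains nontrivial and reduced in $G/N_i$ for large $i$, and $\bigcap_iN_i=1$.
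\end{proof}

\subsection{Twisted solutions}\label{s:twist}
Assume now that all $b_e\neq0$. A function $F\colon V\to\C$ gives the values on the fibers of some class in $H^1(M,\C)$ if and only if
\begin{equation}\label{eq:sol}
(AF)(v)=0\quad\text{for every interior vertex } v.
\end{equation}
Indeed, $F$ determines a class on each $T_e$ by \eqref{eq:glue}. The only obstruction to extending these classes over $M_v$ is the relation $\sum_{e^-=v}c_e=0$, which holds when $v$ is interior.

Let $\Omega$ be a finite abelian $p$-group, and put $U=\C^\Omega$. We call an operator on $U$ \emph{monomial} if it is the product of a translation and a diagonal matrix of roots of unity of $p$-power order. A \emph{twisting} of $\Gamma$ is a family of monomial operators $\rho_e$ with $\rho_{\bar e}=\rho_e^{-1}$. It defines a Hermitian operator on functions $F\colon V\to U$ by
\[
(A_\rho F)(v)=\sum_{e^-=v}\frac{\rho_eF(e^+)}{b_e}-k_vF(v).
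\]
We also view $F$ as a function on $V\times\Omega$. Let $S\subset V\times\Omega$ be a set of pairs $(v,\omega)$ for which $\Sigma_v$ has positive genus. We call $F$ a \emph{$(\rho,S)$-solution} if $F$ vanishes on $S$, and $A_\rho F$ vanishes at every $(v,\omega)\notin S$ with $v$ interior.

\begin{lem}\label{l:twist}
Given $\rho$ and $S$, there are a regular $\Omega$-cover $M_\Omega\to M$, trivial over each piece, and a character $\chi$ of $H_1(M_\Omega,\Z)$, of $p$-power order and trivial on the lifts of the $T_e$, such that every $(\rho,S)$-solution gives the values on the fibers of a class in $H^1(M_\Omega,\C_\chi)$.

Moreover, $T_e$ is visible if the pairs $\big(F(e^-)_\omega,\,(\rho_eF(e^+))_\omega\big)$ span $\C^2$ as $\rho$, $S$, the solution $F$ and the coordinate $\omega$ vary.
\end{lem}

\begin{proof}
Write $(\rho_ex)_\omega=\chi_{e,\omega}\,x_{\omega+s_e}$. Let $\mu\ne1$ be a finite $p$-group of roots of unity containing every $\chi_{e,\omega}$. Form $M_\Omega$ by joining the piece $(e^-,\omega)$ to the piece $(e^+,\omega+s_e)$. Let $\chi$ be the product of the character of the dual graph given by the $\chi_{e,\omega}$ and, for each piece in $S$, a character onto $\mu$ which is dual to a nonseparating vertical torus in that piece.

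Consider the associated $\mu$-cover. Assign the value $\zeta F(v)_\omega$ to the lift, indexed by $\zeta\in\mu$, of a piece $(v,\omega)\notin S$. Assign $0$ to the single lift of each piece in $S$. Then \eqref{eq:sol} holds: over $S$ this is because $\sum_{\zeta\in\mu}\zeta=0$, and elsewhere it is the hypothesis on $F$. We obtain a cohomology class, and we project it to the $\chi$-eigenspace.

The components of these covers are admissible. Each pair in the statement records the values of such a class on the two fibers in a homeomorphic lift of $T_e$. The last claim now follows from (F2).
\end{proof}

The first part of the lemma does not require $M$ to be connected, or the Euler characteristics to be negative.

\subsection{Adding handles}
Call a vertex $v$ \emph{thick} if some admissible cover has a piece of positive genus lying over $M_v$.

\begin{lem}\label{l:thick}
Suppose that, in some admissible cover, a cohomology class vanishes on the fiber of a piece over $M_v$ and is nonzero on three boundary tori of that piece. Then $v$ is thick. In particular, $v$ is thick if $T_e$ is visible for three oriented edges $e$ with origin $v$.
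\end{lem}

\begin{proof}
We may take the class to be integral. Its reduction modulo a large power of $p$ defines an admissible cover. After capping the boundary circles, the induced regular cover of base surfaces has three branch points of order at least $3$. It has positive genus by the Riemann--Hurwitz formula. The second claim follows from Lemma~\ref{l:abelian}, by taking a generic class which vanishes on the fiber.
\end{proof}

\begin{lem}\label{l:handle}
Let $v$ be thick, and let $M^+$ be obtained from $M$ by adding a handle to $\Sigma_v$. If $\pi_1(M^+)$ is RFR$p$, then so is $\pi_1(M)$.
\end{lem}

\begin{proof}
Say that $N$ and $\hat N$ are \emph{similar} if both arise from one manifold $N_0$ by replacing the same fibered solid tori $D^2\times S^1$ inside its pieces with blocks $R_j\times S^1$ and $\hat R_j\times S^1$, respectively. Here $R_j$ and $\hat R_j$ are surfaces of positive genus with one boundary circle. We have
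\[
H^1(N,\Z)=H^1(N_0,\Z)\oplus\bigoplus_jH^1(R_j,\Z),
\]
and likewise for $\hat N$. So a decomposing torus injects into the rational homology of $N$ if and only if it injects into that of $\hat N$.

Given $\hat\phi\in H^1(\hat N,\Z)$, choose $\phi\in H^1(N,\Z)$ with the same $N_0$-component, whose $R_j$-component is zero modulo $p$ exactly when the $\hat R_j$-component of $\hat\phi$ is. We claim that the associated $\Z/p$-covers are similar. They agree away from the blocks, and over a block there are three cases.
\begin{itemize}
\item If $\phi$ is nonzero modulo $p$ on the fiber, a fiberwise rotation fixing the boundary makes $\phi$ vanish modulo $p$ on $R_j$. So the block is covered by a copy of itself.
\item If $\phi$ vanishes modulo $p$ on the block, we get $p$ copies of it.
\item Otherwise, we get the product of $S^1$ with a connected surface of positive genus, bounded by the $p$ lifts of $\partial R_j$.
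\end{itemize}
The same case occurs for $\hat\phi$, which proves the claim. By iteration, each term of the standard RFR$p$ tower of $\hat N$ is similar to an admissible cover of $N$.

Now let $N$ be a regular admissible cover of $M$ in which all pieces over $M_v$ have positive genus. Its pullback $\hat N$ under the map $M^+\to M$ collapsing the handle is similar to $N$. By Lemma~\ref{l:abelian}, all the decomposing tori inject into rational homology in some term of the tower of $\hat N$. The same then holds in an admissible cover of $M$, and Proposition~\ref{p:visible} applies.
\end{proof}

\section{Obstructions to being residually $p$}

\begin{lem}\label{l:seifert}
Let $N$ be an oriented Seifert manifold with nonempty boundary, other than a solid torus, and suppose that $\pi_1(N)$ is residually $p$. Then its exceptional fibers have $p$-power order. If $p$ is odd, its base is orientable.
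\end{lem}

\begin{proof}
If the base is nonorientable, then the regular fiber $f$ is conjugate to $f^{-1}$, and so dies in all quotients of odd order.

Let $x$ be an exceptional fiber, with $x^n=f$, and write $n=p^am$ with $p\nmid m$. Put $z=x^{p^a}$. In a residually $p$ group, $m$-th roots are unique. Since every conjugate of $z^m=f$ is $f^{\pm1}$, every conjugate of $z$ is $z^{\pm1}$. So $z$ generates a normal subgroup of order $m$ in the group of the base orbifold. That group is a nontrivial free product, whence $m=1$.
\end{proof}

\begin{prop}\label{p:pinned}
Let $M$ be plain and let $Y$ be pinned. For all but finitely many primes $p$, the fibers $f_y$ with $y\in Y$ die in every finite $p$-quotient of $\pi_1(M)$.
\end{prop}

\begin{proof}
Fix vectors $u_C$ showing that $Y$ is pinned. Take $p$ such that all $b_e$ and all nonzero entries of the $u_C$ are units in $\Z_{(p)}$, and such that the $Au_C$ still span modulo $p$. Suppose that some $f_y$ survives in a finite $p$-quotient $Q$. After passing to a further quotient, the normal closure $Z$ of all the $f_y$ is central of order $p$.

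Fix one of the null trees $C$, choose a root in it, and put $u=u_C$. The pieces in $C$ form a tree of groups. We claim that
\begin{equation}\label{eq:power}
f_{e^+}=f_v^{\,u(e^+)/u(v)}\quad\text{in } Q/Z,\quad\text{whenever } e^-=v\in C.
\end{equation}
By \eqref{eq:glue}, this says that $c_e$ is the power of $f_v$ with exponent $(u(e^+)/u(v)-a_e)/b_e$.

If $e^+\in Y$, both sides of \eqref{eq:power} are trivial. We now induct from the leaves, so we may assume \eqref{eq:power} for all the edges at $v$ except the one leading to its parent. Since $\Sigma_v$ is planar, the product of its boundary circles is trivial. Together with $(Au)(v)=0$, this gives \eqref{eq:power} for the remaining edge, and hence for its reverse.

Thus the pieces in $C$ generate a cyclic subgroup of $Q/Z$, and so an abelian subgroup of $Q$. Writing this subgroup additively, we find
\[
0=\sum_{v\in C}u(v)\sum_{e^-=v}c_e=\sum_{y\in Y}(Au)(y)\,f_y.
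\]
These relations force every $f_y$ to vanish in $Z$, a contradiction.
\end{proof}

\begin{example}
Join a vertex $v\in B$ to an interior vertex $w$ by three edges, where $\Sigma_w$ is a pair of pants, all $a_e=0$ and all $b_e=1$. Then $\{w\}$ is a null tree and $A\delta_w=3\delta_v$, so $\{v\}$ is pinned. The proof above shows that $\pi_1(M)$ is not residually $p$ for $p\ne3$. If we twist the three edges by the three cube roots of unity, every function $F$ is a solution. So $\pi_1(M)$ is RFR$3$, by Lemma~\ref{l:twist} and Proposition~\ref{p:visible}. Thus a single prime does not suffice in Theorem~\ref{t:main}(2).
\end{example}

\section{Twisted linear systems}

Null trees impose linear conditions on the neighboring fibers, and these conditions may outnumber the unknowns. In this section we show how to solve them after twisting.

\subsection{Extending solutions}
A \emph{system} $\Lambda$ consists of finite sets of rows, columns and entries. Each entry $e$ belongs to one row, and has a column $x_e$ and a weight $m_e\in\Q^*$. Each row has at least one entry, and different entries may share both row and column. A \emph{twisting} of $\Lambda$ assigns to each entry a monomial operator $\rho_e$ on some $U=\C^\Omega$. A \emph{solution} is a $U$-valued function $y$ on the columns such that
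\[
(L_\rho y)(r):=\sum_{e\in r}m_e\,\rho_e\,y(x_e)=0\quad\text{for every row } r.
\]
When $U=\C$ and all $\rho_e=1$, we speak of \emph{untwisted} solutions.

For a set $Y$ of columns, let $\Lambda_Y$ be the system formed by $Y$ and by the rows all of whose entries have their columns in $Y$. We call $\Lambda$ \emph{hereditarily singular} if $\Lambda_Y$ has a nonzero untwisted solution for every nonempty $Y$. If $z$ is such a solution, we call $Y'=Y\setminus\supp z$ the \emph{reduction} of $Y$ by $z$.

\begin{lem}\label{l:extend}
Let $Y'$ be a reduction of $Y$, and let $\rho$ be a twisting of $\Lambda_{Y'}$ on $U$. For some power $q$ of $p$, the twisting $\rho\otimes1$ on $U\otimes\C^{\Z/q}$ extends to $\Lambda_Y$ in such a way that $y\otimes\delta_0$ extends to a solution of $\Lambda_Y$ for every solution $y$ of $\Lambda_{Y'}$.
\end{lem}

\begin{proof}
Call the rows of $\Lambda_Y$ which are not in $\Lambda_{Y'}$ \emph{new}. In each new row $r$, choose an entry $h(r)$ with column in $\supp z$. Let $e_1,\dots,e_n$ be the entries of new rows whose columns lie in $Y'$. Choose $q>n$, and let $\sigma$ be the shift $\delta_s\mapsto\delta_{s+1}$ of $\C^{\Z/q}$.

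Choose any roots of unity $\zeta\neq1$ and $\tau_1,\dots,\tau_n$ of $p$-power order. Assign to $e_s$ the operator $1\otimes\tau_s\sigma^s$. Assign to $h(r)$ the operator $1\otimes d_r$, where $d_r$ multiplies $\delta_s$ by $\zeta$ if $e_s\in r$, and fixes the other basis vectors. Assign the identity to the remaining entries of new rows.

For $x\in\supp z$, take the value $z(x)\sum_s\xi_s\otimes\delta_s$, with $\xi_s\in U$ to be determined. Since $z$ is an untwisted solution, the equation of a new row $r$ becomes
\[
\sum_{e_s\in r}\Big(\tau_s\,m_{e_s}\,y(x_{e_s})+(\zeta-1)\,m_{h(r)}\,z(x_{h(r)})\,\xi_s\Big)\otimes\delta_s=0.
\]
Each $\xi_s$ occurs in exactly one such term, with a nonzero coefficient, so we can solve for it.
\end{proof}

\subsection{Nonzero partial sums}
Let $B$ be a set of columns. We say that a twisting is \emph{determined by $B$} if the only solution vanishing on $B$ is zero.

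\begin{lem}\label{l:flux}
Suppose that $\Lambda$ is hereditarily singular, and that the trivial twisting is determined by $B$. Let $E$ be a nonempty proper subset of the entries of a row $r$. Then there are a twisting $\rho$ determined by $B$ and a solution $y$ such that $\sum_{e\in E}m_e\rho_ey(x_e)\ne0$.
\end{lem}

\begin{proof}
Form a system $\Lambda^\sharp$ by adding a column $*$ and splitting $r$ into two rows. The first consists of $E$ and an entry of weight $-1$ in the column $*$. The second consists of the other entries of $r$ and an entry of weight $1$ in the column $*$. Untwisted solutions of $\Lambda^\sharp$ correspond to those of $\Lambda$, so the trivial twisting of $\Lambda^\sharp$ is determined by $B$.

The system $\Lambda^\sharp$ is hereditarily singular. Indeed, $\Lambda^\sharp_{\{*\}}$ has no rows. For any other nonempty $Y$, take a nonzero untwisted solution of $\Lambda_{Y\setminus\{*\}}$. If $*\in Y$, choose the value at $*$ so as to satisfy whichever of the two halves of $r$ belong to $\Lambda^\sharp_Y$.

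By repeated reduction, we reach a set $Y$ and an untwisted solution $z$ of $\Lambda^\sharp_Y$ with $z(*)\ne0$. Apply Lemma~\ref{l:extend} to these reductions in reverse order. We obtain a twisting of $\Lambda^\sharp$ and a solution with $y(*)\neq0$. This works for every choice of $\zeta\ne1$, which we take to be the same at each step, and of all the parameters $\tau_s$.

Being determined by $B$ is a Zariski open condition on $(\zeta,\tau)$, and we claim that it is nonempty. When $\zeta=1$, all the operators are scalar multiples of translations. The system then splits, over the characters of $\Omega$, into scalar systems. In each of these, the entries $e_s$ are multiplied by $\tau_s$ times a fixed root of unity, and the other entries are unchanged. Each scalar system equals the untwisted one for some $\tau$, so all of them are determined by $B$ for generic $\tau$. This proves the claim. Since points of $p$-power order are Zariski dense in a torus, we may choose the parameters so that $\zeta\ne1$ and the twisting is determined by $B$.

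Finally, multiply each half of $r$ on the left by the inverse of the operator on its entry in the column $*$, and add the two halves. This gives a twisting of $\Lambda$ with the same solutions, in which the partial sum over $E$ equals $y(*)$.
\end{proof}

\section{Applying the combination theorem to graph manifolds}

In Subsections \ref{s:forest} and \ref{s:real} we make the following assumption:
\begin{enumerate}
\item[($\ast$)] $M$ is plain, $\Gamma$ has an edge, no set is pinned, and no vertex of $W$ is thick.
\end{enumerate}

\subsection{The planar vertices}\label{s:forest}
Given unit complex numbers $\eta_e=\eta_{\bar e}^{-1}$ on the edges with both ends in $W$, let $A_\eta^W$ be the $W\times W$ block of the twisted matrix. By density, we may choose the $\eta_e$ of $p$-power order so that $A_\eta^W$ has the largest possible rank, and so that the product of the $\eta_e$ around any embedded cycle is not real.

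Let $D\subset W$ be the union of the supports of the vectors in $\ker A^W_\eta$. Let $\Delta$ be the subgraph formed by $D$ and by all edges joining a vertex of $D$ to a vertex of $W$. The forest in the next lemma is an analogue of the Aomoto sets in the spectral theory of trees \cite{Aomoto,BGM}; see also \cite{LMST,Spier}.

\begin{lem}\label{l:forest}
The graph $\Delta$ is a forest, and its vertices outside $D$ have degree two in $\Delta$. After a diagonal conjugation, we may assume that $\eta=1$ on $\Delta$. Then $\ker A^W_\eta$ has a basis of rational vectors $u_K$, indexed by the components $K$ of $\Delta$, with $\supp u_K=K\cap D$.
\end{lem}

\begin{proof}
Choose $u\in\ker A^W_\eta$ with support $D$. Extended by zero, $u$ is a twisted solution, with $S$ the set of interior vertices outside $W$. Let $x$ be a vertex of $\Delta$ outside $D$. The equation at $x$ shows that $x$ has at least two edges to $D$. If it had three, it would be thick by Lemmas \ref{l:twist} and \ref{l:thick}. So it has exactly two, say $e$ and $h$, and the equation shows that $\overline{\eta_eu(e^+)}\,\eta_hu(h^+)$ is real.

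The rank of $A^W_\eta$ is constant near $\eta$, so $u$ extends to a smooth family of kernel vectors. Hence $\langle \dot A^W_\eta u,u\rangle=0$ for every variation of $\eta$. Varying a single $\eta_e$, we see that $\overline{u(e^-)}\,\eta_eu(e^+)$ is real. Multiplying these nonzero real numbers around an embedded cycle of $\Delta$ would show that the product of the $\eta_e$ around it is real. So $\Delta$ is a forest, and we may normalize $\eta$ to be $1$ on it.

The restriction of a kernel vector to a component $K$ is again a kernel vector. Let $u'$ be any kernel vector. On each component of the forest induced by $D$, the quantities
\[
\big(u(e^-)u'(e^+)-u(e^+)u'(e^-)\big)/b_e
\]
form a flow with no sources or sinks, and so vanish. Thus $u'/u$ is constant on each such component. The equations at the vertices of $K\setminus D$ make these constants agree throughout $K$. So the kernel vectors supported on $K\cap D$ form a line, which is defined by rational equations.
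\end{proof}

Define a system $\Lambda$ as follows. Its set of columns is $X=V\setminus W$, and its rows are the components $K$ of $\Delta$. The entries of $K$ are the oriented edges $e$ from $K\cap D$ to $X$, with $x_e=e^+$ and $m_e=u_K(e^-)/b_e$. Thus the untwisted row $K$ is the vector $Au_K$, which vanishes on $W$.

A vertex of degree at most one in $K$ lies in $D$. Being planar and interior, it has degree at least three in $\Gamma$, and so it is the origin of at least two entries.

\begin{lem}\label{l:hs}
The system $\Lambda$ is hereditarily singular.
\end{lem}

\begin{proof}
Suppose that $\emptyset\neq Y\subset X$ and that $\Lambda_Y$ has no nonzero untwisted solution. Let $Y^+$ be the union of $Y$ and the sets $K\setminus D$, over the rows $K$ of $\Lambda_Y$. For such a row, each component $C$ of $K\cap D$ is a null tree, with $u_C=u_K|_C$, and it is a component of $\Gamma\setminus Y^+$.

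Let $F\in\Q^{Y^+}$ be orthogonal to all these $Au_C$. Summing over the $C$ in a row $K$ shows that $F|_Y$ solves $\Lambda_Y$, so $F|_Y=0$. In each $K$, the sets $C$ are the vertices of a tree whose edges are the elements of $K\setminus D$. Removing the leaves of this tree one at a time, and using orthogonality to the corresponding $Au_C$, we find that $F=0$ on $K\setminus D$. Hence $Y^+$ is pinned, contrary to ($\ast$).
\end{proof}

\subsection{Realizing solutions}\label{s:real}
We extend a twisting $\rho$ of $\Lambda$ to a twisting of $\Gamma$, using the scalars $\eta_e$ on edges within $W$ and the identity on the remaining edges.

\begin{lem}\label{l:real}
For each twisting $\rho$ of $\Lambda$, there is a set $S$ with the following property. For every solution $y$ of $\Lambda$, there is a $(\rho,S)$-solution $F$ such that $F|_X$ is a solution of $\Lambda$ which agrees with $y$ on $B$.
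\end{lem}

\begin{proof}
Among the columns of the matrix $L_\rho$ indexed by $(X\setminus B)\times\Omega$, choose a basis $J$ of their span. Let $S$ be the complement of $J$ in $(X\setminus B)\times\Omega$. The vertices of $X\setminus B$ have positive genus, so this set is allowed. We may alter $y$ off $B$ so that it remains a solution and vanishes on $S$. Put $F|_X=y$.

The $W\times W$ block of $A_\rho$ is Hermitian, with kernel $\bigoplus_Ku_K\otimes U$. The equation $L_\rho y=0$ says precisely that $(A_\rho y)|_W$ is orthogonal to this kernel. So we can choose $F|_W$ such that $A_\rho F=0$ on $W$. Adding $\sum_Ku_K\otimes\alpha_K$ to $F$ preserves this condition, and changes $(A_\rho F)|_X$ by $L_\rho^*\alpha$. The columns in $J$ are independent, so a suitable $\alpha$ makes $A_\rho F$ vanish on $J$.
\end{proof}

Starting from $X$, reduce repeatedly by untwisted solutions which vanish on $B$, for as long as possible. We arrive at a set $Y^*\supset B$ such that the trivial twisting of $\Lambda_{Y^*}$ is determined by $B$.

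\begin{lem}\label{l:norows}
The system $\Lambda_{Y^*}$ has no rows. Consequently $Y^*=B$.
\end{lem}

\begin{proof}
Suppose that $K$ is a row of $\Lambda_{Y^*}$, and let $E$ be a nonempty proper subset of its entries. Apply Lemma~\ref{l:flux} to $\Lambda_{Y^*}$, and extend the resulting twisting and solution to $\Lambda$ by Lemma~\ref{l:extend}. On $\Lambda_{Y^*}$ the twisting has only been tensored with an identity. Hence solutions which agree on $B$ still agree on $Y^*$. Lemma~\ref{l:real} therefore gives a $(\rho,S)$-solution $F$ with
\begin{equation}\label{eq:flux}
\sum_{e\in E}m_e\rho_eF(e^+)\ne0.
\end{equation}

Let $w$ be a vertex of degree at most one in $K$. We show that every torus at $w$ is visible, by applying Lemma~\ref{l:twist} to the two solutions $u_K$ and $F$.

If $e$ is an entry with origin $w$, take $E=\{e\}$. Then $u_K$ gives the pair $(u_K(w),0)$, while $F$ gives a pair with nonzero second coordinate.

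If there is an edge $h$ of $K$ with origin $w$, let $E$ consist of all the entries with origin $w$. This is a proper subset, since $K$ has another leaf. Consider the linear form $(s,t)\mapsto t/b_h-k_ws$. By the equation at $w$, it vanishes on the nonzero pair which $u_K$ gives on $h$. By the same equation and \eqref{eq:flux}, it is nonzero on one of the pairs given by $F$.

So all the tori at $w$ are visible, and $w$ is thick by Lemma~\ref{l:thick}. This contradicts ($\ast$).
\end{proof}

\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{t:main}]
Clearly (1) implies (2). If (2) holds, then $M$ is plain by Lemma~\ref{l:seifert}, and it has no pinned set by Proposition~\ref{p:pinned}.

Assume (3), and fix $p$. We induct on the number of edges of $\Gamma$, and then on $|W|$. If there are no edges, $\pi_1(M)$ is the product of a free group and $\Z$, which is RFR$p$ by (F1) and (F3). Adding a handle creates no pinned set, so if a vertex of $W$ is thick, we are done by Lemma~\ref{l:handle}. We may thus assume ($\ast$).

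Choose $v\in B$ and an edge $e$ with origin $v$. In $\Sigma_v$, take an arc with both ends on a circle of $\partial M$, cutting off an annulus which contains $c_e$. Let $\mathcal A\subset M_v$ be the vertical annulus over this arc. We write $M|\mathcal A$ and $M|T_e$ for $M$ cut open along these surfaces.

The components of $M|T_e$ are plain and have boundary. They have no pinned sets, since such a set would also be pinned in $M$. By induction, their groups are RFR$p$. Now $M|T_e$ is obtained from $M|\mathcal A$, up to homeomorphism, by attaching a copy of $T^2\times I$ along a $\pi_1$-injective annulus. So the components of $M|\mathcal A$ have RFR$p$ groups too.

Cutting along $\mathcal A$ splits $v$ into two boundary vertices $v'$ and $v''$. It does not affect $W$, and it changes $\Lambda$ only by splitting the column $v$. The reductions leading from $X$ to $Y^*=B$ use vectors which vanish on $B$, so they remain valid. By Lemma~\ref{l:norows}, no rows remain after these reductions.

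Apply Lemmas \ref{l:extend} and \ref{l:real} to the split system. We obtain $\rho$ and $S$ such that, for all $\alpha,\beta\in\C$, there is a $(\rho,S)$-solution for $M|\mathcal A$ with
\[
F(v')=\alpha\delta_0,\qquad F(v'')=\beta\delta_0 .
\]
Let $M_\Omega$ and $\chi$ be as in Lemma~\ref{l:twist}, and let $\mathcal A_\omega$ be the lift of $\mathcal A$ to the piece $(v,\omega)$. The values of $F$ on the two sides of $\mathcal A_\omega$ agree for $\omega\ne0$. So $F$ comes from a class in $H^1(M_\Omega|\mathcal A_0,\C_\chi)$, which takes the values $\alpha$ and $\beta$ on the two sides of $\mathcal A_0$.

Thus the component $M'$ of $M_\Omega$ containing $\mathcal A_0$ satisfies the hypothesis of Theorem~\ref{t:comb}, with $Z=\mathcal A_0$. Since $M'\to M$ is regular, the same holds for every lift of $\mathcal A$ to $M'$, with a translated character. The hypothesis persists, by restriction, after cutting along other lifts. We may therefore apply Theorem~\ref{t:comb} to one lift at a time.

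We conclude that $\pi_1(M')$ induces the RFR$p$ topology on the group of each component of the preimage of $M|\mathcal A$. These groups are RFR$p$, so they meet $\rad_p(\pi_1(M'))=\rad_p(\pi_1(M))$ trivially. Every JSJ torus of $M$ lifts to one of these components, and hence is visible. Proposition~\ref{p:visible} completes the proof.
\end{proof}

\subsection{Exceptional fibers}

\begin{proof}[Proof of Theorem \ref{t:one}]
Clearly (1) implies (2). The pieces are $\pi_1$-injective, so (2) implies (3) by Lemma~\ref{l:seifert}.

Assume (3), and let $\phi$ be the given class. Choose $k$ so that $\phi(f)\not\equiv0 \pmod{p^k}$ for every regular fiber $f$. Let $M'$ be the admissible cover defined by $\phi$ modulo $p^k$. If $x$ is an exceptional fiber, with $x^n=f$, then $n$ is a power of $p$. So the order of $\phi(x)$ in $\Z/p^k$ is $n$ times that of $\phi(f)$. It follows that $M'$ has no exceptional fibers.

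The bases are orientable, because $\phi(f)\ne0$. So the pieces of $M'$ are products, and none is a solid torus. Absorb the pieces $T^2\times I$ into their neighbors, and discard the tori along which the fibers match. The resulting pieces are again products, for the same reason. Thus $M'$ is either $T^2\times I$ or plain.

In the latter case, the function $F(v)=\phi(f_v)$ is nowhere zero and satisfies \eqref{eq:sol}. For every null tree $C$, we have $\langle Au_C,F\rangle=\langle u_C,AF\rangle=0$. So no set is pinned, and the result follows from Theorem~\ref{t:main} and (F2).
\end{proof}

\section{Closed graph manifolds}

We use the following criterion of Buyalo and Svetlov \cite[Theorem 3.1]{BS}. A closed plain graph manifold admits a nonpositively curved metric if and only if there are numbers $l_v>0$ and $\gamma_e=\gamma_{\bar e}\in(-1,1)$ such that
\begin{equation}\label{eq:bkn}
k_vl_v=\sum_{e^-=v}\frac{\gamma_e\,l_{e^+}}{b_e}\quad\text{for all } v.
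\end{equation}

\begin{proof}[Proof of Theorem \ref{t:closed}]
Necessity follows from Liu's theorem. For the converse, we approximate a solution of \eqref{eq:bkn} by matrices over $R=\Z[1/p]$, and realize these by a twisting.

\emph{Step 1: an integral solution.} Multiplied by $l_v$, the equations \eqref{eq:bkn} are rational and linear in the unknowns $l_v^2$ and $g_e=\gamma_el_{e^-}l_{e^+}$. The inequalities are open. After perturbing and scaling, we may assume that $l_v^2$, $g_e$ and $h_e=(g_e-a_el_{e^-}^2)/b_e$ are integers. Note that $\sum_{e^-=v}h_e=0$.

\emph{Step 2: averages of monomial operators.} Let $n$ be a power of $p$, and let $\sigma$ be the shift of $\R^{\Z/n}$. Let $\mathcal O$ be the open set of real matrices $\sum_sD_s\sigma^s$, where $D_s$ is diagonal with entries in $(-t_s/(p-1),t_s)$, for some numbers $t_s>0$ with sum $1$.

A matrix in $\mathcal O$ with entries in $R$ is the average of $q$ monomial operators, for every large power $q$ of $p$. Indeed, we may take $t_s\in R$. An entry $d$ of $D_s$ equals $(d+c)+c\sum_\zeta\zeta$, where $c=(t_s-d)/p$ and $\zeta$ runs over the primitive $p$-th roots of unity. These weights are positive, lie in $R$, and have sum $t_s$. So $qD_s$ is a sum of $qt_s$ diagonal matrices of $p$-th roots of unity.

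Put $\Theta=(\sigma^{p^3}+\sigma^{-p^3})/2$. For large $n$, there is a unit vector $\xi$, supported on the multiples of $p^3$, such that $\Theta\xi=-\kappa\xi$ with $\kappa>\max_e|\gamma_e|$. Fix such an $n$. Let $\lambda^0_e=\gamma_eI$ if $\gamma_e\ge0$, and $\lambda_e^0=(|\gamma_e|/\kappa)\Theta$ otherwise. Then $\lambda_e^0$ is symmetric, lies in $\mathcal O$, and satisfies $\lambda_e^0\xi=\gamma_e\xi$.

\emph{Step 3: vectors over $R$.} For large $k$, round the coordinates of $(p^kl_v-1)\xi$ towards zero. At least five coordinates of $\xi$ vanish. Set one of these equal to $1$, and use the four squares theorem on four others to make the squared length equal to $p^{2k}l_v^2$. These four coordinates are $O(p^{k/2})$. Dividing by $p^k$, we obtain $x_v\in R^n$ of length $l_v$, as close to $l_v\xi$ as we wish. One coordinate of $x_v$ is a unit, so there is $x_v^*\in R^n$ with $\langle x_v^*,x_v\rangle=1$.

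\emph{Step 4: matrices over $R$.} Consider the following affine equations in $n\times n$ matrices $\lambda_e$:
\begin{equation}\label{eq:matrix}
\lambda_{\bar e}=\lambda_e^{\mathsf T},\qquad \sum_{e^-=v}\frac{\lambda_ex_{e^+}}{b_e}=k_vx_v .
\end{equation}
They have the real solution $\lambda^1_e=O_{e^-}\lambda_e^0O_{e^+}^{\mathsf T}$, where $O_v$ is an orthogonal matrix near the identity sending $l_v\xi$ to $x_v$. For large $k$ we have $\lambda_e^1\in\mathcal O$.

They also have a solution over $R$. For $e$ from $v$ to $w$, put $y_e=a_ex_v+b_eh_ex_v^*$. Then $\langle y_e,x_v\rangle=g_e$ and $\sum_{e^-=v}y_e/b_e=k_vx_v$. The matrices
\[
y_e\,x_w^{*\mathsf T}+x_v^*\,y_{\bar e}^{\mathsf T}-g_e\,x_v^*\,x_w^{*\mathsf T}
\]
send $x_w$ to $y_e$, and so they solve \eqref{eq:matrix}.

The equations are rational, so their solutions over $R$ are dense among the real ones. We may thus choose a solution over $R$, near $\lambda^1$, with $\lambda_e\in\mathcal O$ and
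\begin{equation}\label{eq:strict}
|\langle x_{e^-},\lambda_ex_{e^+}\rangle|<l_{e^-}l_{e^+}.
\end{equation}

\emph{Step 5: the cover.} By Step 2, $\lambda_e=\frac1q\sum_{j=1}^q\rho_{e,j}$, where the $\rho_{e,j}$ are monomial and $\rho_{\bar e,j}=\rho_{e,j}^{-1}$. Take the $\Z/q$-cover dual to a union of nonseparating vertical tori, one in each piece. It is admissible. It has one piece over each $M_v$ and $q$ tori over each $T_e$, with the same $a_e$ and $b_e$. Twist these $q$ edges by the $\rho_{e,j}$. By \eqref{eq:matrix}, $v\mapsto x_v$ is a $(\rho,\emptyset)$-solution.

If $T_e$ were not visible, the proof of Lemma~\ref{l:twist} would give a scalar $c$, independent of $j$, with $\rho_{e,j}x_{e^+}=cx_{e^-}$. Then $|c|=l_{e^+}/l_{e^-}$, and averaging over $j$ contradicts \eqref{eq:strict}. So every torus is visible, and Proposition~\ref{p:visible} applies.
\end{proof}

\begin{example}\label{ex:closed}
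Any integers with $a_ea_{\bar e}\equiv1\pmod{b_e}$ arise from a gluing. Let $\Sigma_v$ be a one-holed torus and $\Sigma_w$ a pair of pants. Join $v$ to $w$ by an edge with $(a_e,a_{\bar e},b_e)=(1,-1,1)$, and add a loop at $w$ with $(a_h,a_{\bar h},b_h)=(3,5,7)$. Then $k_v=1$ and $k_w=1/7$. The closed manifold $M$ has no null trees. It is nonpositively curved, since $l_v=1$, $l_w=\sqrt7$, $\gamma_e=1/\sqrt7$ and $\gamma_h=0$ solve \eqref{eq:bkn}. We claim that $\pi_1(M)$ is not RFR$p$ for any $p\ne7$.

Consider a regular cover of $p$-power degree which is trivial over the tori, and a rational solution $F$ of \eqref{eq:sol} on it. Each value of $F$ over $v$ is an average of a $p$-power number of values over $w$. If $F\ne0$, scale it so that the values over $w$ are integers, not all divisible by $7$. The loop permutes the vertices over $w$ by a permutation $s$ of $p$-power order, and the equations there give $(s^2-s+1)F\equiv0\pmod 7$. This is impossible, since both roots of $x^2-x+1$ have order $6$ modulo $7$. So $F=0$, and the tori vanish in the rational homology of the cover. By induction along the standard tower, their groups lie in the radical.
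\end{example}

\section{Boundary manifolds of plane curves}

\subsection{Affine curves}

\begin{proof}[Proof of Theorem \ref{t:affine}]
If $\mC$ is smooth, then $\pi_1(M_\mC)$ is the product of a free group and $\Z$. Otherwise, $M_\mC$ is the union, along tori, of the link exteriors of the singular points and the products $\Sigma\times S^1$. Here $\Sigma$ runs over the components of the part of $\mC$ lying inside the large ball and outside the Milnor balls. Each $\Sigma$ has a boundary circle on the large sphere and another on a Milnor sphere, so it is not a disk.

Cut the link exteriors into their JSJ pieces, giving the exterior of the Hopf link its Hopf fibration. None of these pieces is a solid torus. The regular fiber of each is a meridian of an exceptional divisor in an embedded resolution \cite{EN}.

Let $g$ be a reduced equation of $\mC$, and let $\phi$ be the class of the map $g/|g|\colon M_\mC\to S^1$. Then $\phi$ takes the value $1$ on the fiber of $\Sigma\times S^1$. On the meridian of an exceptional divisor, its value is the order of vanishing of $g$, which is positive. So Theorem~\ref{t:one} applies.
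\end{proof}

\subsection{Projective curves}

\begin{proof}[Proof of Theorem \ref{t:proj}]
Let the components $C_i$ have degrees $d_i$ and meridians $\mu_i$. The space $H_1(\CP^2\setminus\mC,\Q)$ is generated by the $\mu_i$, subject only to the relation $\sum_i d_i\mu_i=0$.

Cut $M_\mC$ along the tori $T_{i,P}$, one for each singular point $P$ on each $C_i$. All the pieces are products. Each $C_i$ meets all the other components, and no point lies on all of them, so $C_i$ contains at least two singular points. Thus no piece is a solid torus.

The group $H_1(T_{i,P},\Z)$ has a basis mapping to $\mu_i$ and $\sum_{C_j\ni P}\mu_j$. These classes are linearly independent, since some component misses $P$. Hence every $T_{i,P}$ injects into the rational homology of $M_\mC$. If all the pieces are copies of $T^2\times I$, then $M_\mC$ is a torus bundle with trivial monodromy, and its group is $\Z^3$. Otherwise, absorbing these pieces gives a product decomposition all of whose tori are visible, and Proposition~\ref{p:visible} applies.

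The only line arrangements not covered by this argument are pencils. For these, $M_\mC$ is $S^3$ or a connected sum of copies of $S^1\times S^2$ \cite[\S8.1]{KS}, so its group is free.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{Criteria for virtual fibering}, J. Topol. \textbf{1} (2008), 269--284.

\bibitem{Aomoto} K.~Aomoto, \emph{Point spectrum on a quasihomogeneous tree}, Pacific J. Math. \textbf{147} (1991), 231--242.

\bibitem{AF} M.~Aschenbrenner, S.~Friedl, \emph{Residual properties of graph manifold groups}, Topology Appl. \textbf{158} (2011), 1179--1191.

\bibitem{BGM} J.~Banks, J.~Garza-Vargas, S.~Mukherjee, \emph{Point spectrum of periodic operators on universal covering trees}, Int. Math. Res. Not. (2022), no.~22, 17713--17744.

\bibitem{BS} S.~Buyalo, P.~Svetlov, \emph{Topological and geometric properties of graph-manifolds}, St. Petersburg Math. J. \textbf{16} (2005), 297--340.

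\bibitem{EN} D.~Eisenbud, W.~Neumann, \emph{Three-dimensional link theory and invariants of plane curve singularities}, Ann. of Math. Stud., vol.~110, Princeton University Press, 1985.

\bibitem{Hempel} J.~Hempel, \emph{Residual finiteness for $3$-manifolds}, in: Combinatorial group theory and topology (Alta, Utah, 1984), Ann. of Math. Stud., vol.~111, Princeton University Press, 1987, 379--396.

\bibitem{KS} T.~Koberda, A.I.~Suciu, \emph{Residually finite rationally $p$ groups}, Commun. Contemp. Math. \textbf{22} (2020), no.~3; arXiv:1604.02010.

\bibitem{LMST} W.~Li, M.~Magee, M.~Sabri, J.~Thomas, \emph{Eigenvalues of maximal abelian covers}, arXiv:2508.17332.

\bibitem{Liu} Y.~Liu, \emph{Virtual cubulation of nonpositively curved graph manifolds}, J. Topol. \textbf{6} (2013), 793--822.

\bibitem{PW} P.~Przytycki, D.~Wise, \emph{Graph manifolds with boundary are virtually special}, J. Topol. \textbf{7} (2014), 419--435.

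\bibitem{Spier} T.J.~Spier, \emph{Eigenvalues of universal covers and the matching polynomial}, arXiv:2510.05041.

\bibitem{WY} X.~Wu, S.~Ye, \emph{Pure braid groups are RFRS but not virtually special}, arXiv:2608.13978.

\end{thebibliography}

\end{document}
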